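\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\XF}{X_{\mathrm F}}
\newcommand{\XH}{X_{\mathrm H}}
\newcommand{\fm}{f_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\avg}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{HCP optimality for the effective conductivity\\ of close-packed spheres at weak contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the hexagonal close packing uniquely optimizes the mean effective conductivity among all densest periodic packings of identical spheres, provided that the conductivities of the spheres and of the matrix are sufficiently close. The face-centered cubic packing is the unique worst one. The same ordering holds among stackings of triangular layers at every volume fraction from $1/2$ upward. Consequently, between $1/2$ and close packing the face-centered cubic array is not the optimal isotropic arrangement, and near close packing no Bravais lattice is optimal. Summing layer by layer in reciprocal space, we write the first arrangement-dependent term of the conductivity as a rapidly convergent series. A combination of three Bessel functions, the cubic symmetry of the reference lattice, and explicit tail bounds determine the sign of the comparison.
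\end{abstract}

\section{Introduction}
\label{sec:intro}

In 1873, Maxwell computed the conductivity of a medium containing a dilute dispersion of spheres, and found a formula that involves only their volume fraction and the two conductivities \cite{maxwell}. In 1892, Rayleigh placed the spheres on a simple cubic lattice and obtained the first correction that depends on their positions \cite{rayleigh}. Seventy years later, Hashin and Shtrikman showed that Maxwell's formula is a bound for all isotropic two-phase composites, and that this bound is attained by assemblages of coated spheres of infinitely many sizes \cite{hs}.

In many composites the spheres all have the same size. This raises an optimal location problem: how should identical spheres be arranged in order to come as close as possible to the Hashin--Shtrikman bound? In the plane, work on this question points to the hexagonal array of disks \cite{mr}. In space, the three cubic lattices have been computed to high accuracy \cite{mmd,mm,sa}, and the best of them is the face-centered cubic (FCC) lattice. Since FCC is isotropic and is also a densest packing, it is the natural candidate. Mityushev \cite{mityushev} studied the problem for ideal conductors near contact by a network approximation, and related its solutions to densest packings. That approximation leads to both FCC and the hexagonal close packing (HCP), without deciding between them. To our knowledge, the optimal arrangement in three dimensions has not been identified at any finite contrast and positive volume fraction.

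To state the problem, consider a periodic packing $X$ of balls of equal radius. Let $\chi$ be the indicator function of their union, and let $f=\avg{\chi}$ be the volume fraction, where $\avg{\cdot}$ is the mean over a period. The matrix has conductivity $1$ and the balls have conductivity $1+\lambda$, with $\lambda>-1$. The effective tensor $A$ and the mean conductivity $\sigma$ are defined by
\begin{equation}\label{eq:cell}
  \operatorname{div}\bigl((1+\lambda\chi)(e+\nabla u_e)\bigr)=0,\qquad
  Ae=\avg{(1+\lambda\chi)(e+\nabla u_e)},\qquad
  \sigma(X)=\tfrac13\operatorname{tr}A,
\end{equation}
where $e\in\R^3$ and $u_e$ is periodic. Similar packings have the same $\sigma$. Maxwell's value $1+3f\lambda/(3+(1-f)\lambda)$ is a lower bound when $\lambda>0$ and an upper bound when $\lambda<0$. In both cases, therefore, the problem is to \emph{minimize $\sigma(X)/\lambda$ at fixed $f$}.

At weak contrast the arrangement first enters at third order \cite{brown,milton81}:
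\begin{equation}\label{eq:expansion}
  \sigma(X)=1+f\lambda-\frac{f(1-f)}3\lambda^2
  +\frac{f(1-f)}9\bigl(1-f+2\zeta(X)\bigr)\lambda^3+O(\lambda^4).
\end{equation}
Here $\zeta(X)\ge0$ is Milton's three-point parameter, and Maxwell's formula corresponds to $\zeta=0$; see \cite{miltonbook,torquato}. In contrast with the usual lattice energies, $\zeta$ is not a sum over pairs of centers.

The densest periodic packings have volume fraction $\fm=\pi/\sqrt{18}$ and are stackings of triangular layers \cite{hales05,hales12}. Let $\Lambda\subset\R^2$ be the lattice spanned by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$, and put $w=(\frac12,\frac{\sqrt3}6)$ and $h=\sqrt{2/3}$. A \emph{stacking} is the packing with centers
\begin{equation}\label{eq:stacking}
  \bigcup_{j\in\Z}(\Lambda+s_jw)\times\{jh\},\qquad s_j\in\Z/3\Z,\quad s_{j+1}-s_j=\pm1,
\end{equation}
and radius $a\le\frac12$, so that $f=4\sqrt2\pi a^3/3$. The \emph{label} of layer $j$ is $\eta_j=1$ if $s_{j+1}=s_{j-1}$, and $\eta_j=0$ otherwise. For a periodic stacking, let $\rho$ be the mean of the labels. Then $\rho=0$ gives the FCC packing $\XF$, and $\rho=1$ gives the HCP packing $\XH$. We solve the location problem at close packing and weak contrast.

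\begin{theorem}\label{thm:main}
There is $\lambda_0>0$ such that, for $0<|\lambda|\le\lambda_0$, every periodic packing $X$ of volume fraction $\fm$ satisfies
\[
  \frac{\sigma(\XH)}{\lambda}\ \le\ \frac{\sigma(X)}{\lambda}\ \le\ \frac{\sigma(\XF)}{\lambda}.
\]
Equality holds on the left only if $X$ is similar to $\XH$, and on the right only if $X$ is similar to $\XF$.
\end{theorem}

The failure of FCC persists well below close packing, and is not removed by insisting on isotropy.

\begin{theorem}\label{thm:below}
There are $\lambda_0>0$, $c>0$ and $f_0\in(\frac12,\fm)$ such that the following hold for $0<|\lambda|\le\lambda_0$. In each statement all packings have the same volume fraction $f$.
\begin{enumerate}
\item[\textnormal{(i)}] If $\frac12\le f\le\fm$, every periodic stacking $X$ satisfies
\[
  \frac{\sigma(X)-\sigma(\XH)}{\lambda^3}\ge c\,(1-\rho),\qquad
  \frac{\sigma(\XF)-\sigma(X)}{\lambda^3}\ge c\,\rho .
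\]
\item[\textnormal{(ii)}] If $\frac12\le f<\fm$, there is a periodic packing $Y$, independent of $\lambda$, which has full cubic symmetry, hence a scalar effective tensor, and satisfies $\sigma(Y)/\lambda<\sigma(\XF)/\lambda$.
\item[\textnormal{(iii)}] If $f_0\le f<\fm$, this $Y$ can be chosen so that $\sigma(Y)/\lambda<\sigma(L)/\lambda$ for every packing $L$ whose centers form a Bravais lattice.
\end{enumerate}
\end{theorem}

\noindent The effect is small. At $f=\frac12$ one has $\zeta(\XF)\approx0.023$, while the leading terms of our expansion give
\[
  \zeta(\XF)-\zeta(\XH)\approx10^{-4}.
\]
Its sign is also opposite to the one known for Gaussian pair energies, which favor FCC over HCP \cite{bp}. We stress that both theorems concern weak contrast only. The constant $\lambda_0$ does not depend on the period, but we do not compute it. For $f<\fm$ we do not identify the optimum among all packings.

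The proof expresses $\zeta$ through the Hessian of the Coulomb potential of the centers in a neutralizing background. We sum this potential one layer at a time in reciprocal space, following the planewise method of Nijboer and de Wette \cite{ndw}. Layer decompositions have been used to compare pair energies of stackings in \cite{bp}, and expansions in the labels appear in \cite{la}. The particular difficulty here is that the multipole contributions to $\zeta(\XF)-\zeta(\XH)$ alternate in sign and almost cancel. We sum the dominant ones in closed form, and use the cubic symmetry of FCC to evaluate the next correction. The numerical part of the proof consists of finitely many evaluations of elementary functions, and can be checked with a calculator.

In Sec.~\ref{sec:setup}, we derive a formula for $\zeta$ in terms of harmonic functions. In Sec.~\ref{sec:layers}, we expand these functions over the layers. In Sec.~\ref{sec:reference}, we estimate the leading effect of changing one label in the FCC lattice, and in Sec.~\ref{sec:comparison} we control the remaining terms for arbitrary stackings. The theorems are proved in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:future} lists some open questions. Two gluing arguments are given in the appendix.

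\section{Setup}
\label{sec:setup}

Points of $\R^3$ are written $r=(x,z)$ with $x\in\R^2$. The dot product of complex vectors is bilinear, and matrices carry the Frobenius norm. For a periodic packing $X$, let $\psi$ be a periodic solution of $\Delta\psi=\chi-f$, let $T$ be the traceless part of $\nabla^2\psi$, and set
\begin{equation}\label{eq:zeta}
  \zeta(X):=\frac{3\avg{\chi|T|^2}}{2f(1-f)} .
\end{equation}
We recall the proof of \eqref{eq:expansion}, since we need its uniformity.

\begin{lemma}\label{lem:expansion}
The function $\lambda\mapsto\sigma(X)$ is holomorphic for $|\lambda|<1$, and \eqref{eq:expansion} holds with a remainder of modulus at most $|\lambda|^4/(1-|\lambda|)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the orthogonal projection of periodic $L^2$ vector fields onto gradients of periodic functions. The field $E=e+\nabla u_e$ solves $E=e-\lambda\Gamma(\chi E)$. Hence, for a unit vector $e$,
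\[
  e\cdot Ae=1+\sum_{n\ge1}(-1)^{n-1}\lambda^n\avg{e\cdot\chi(\Gamma\chi)^{n-1}e},
\]
and each coefficient has modulus at most $1$. We have $\Gamma(\chi e)=\nabla^2\psi\,e$. Summed over an orthonormal basis, the means with $n=2$ and $n=3$ therefore equal $\avg{\chi\Delta\psi}=f(1-f)$ and $\avg{\chi|\nabla^2\psi|^2}=\frac13f(1-f)^2+\avg{\chi|T|^2}$.
\end{proof}

Let $B_a$ be the ball of radius $a$ centered at the origin. For functions harmonic near $\overline{B_a}$, define
\begin{equation}\label{eq:form}
  [u,v]:=\frac1{|B_a|}\int_{B_a}\nabla^2u:\nabla^2v\,dr,\qquad \|u\|^2:=[u,\bar u].
\end{equation}
A stacking has $\sqrt2$ centers $p$ per unit volume. If it is periodic, let $G$ be the periodic solution with mean zero of $-\Delta G=4\pi(\sum_p\delta_p-\sqrt2)$. For a center $p$ in layer $j$, put
\begin{equation}\label{eq:H}
  H_j(r):=G(p+r)-\frac1{|r|}-\frac{2\sqrt2\pi}3|r|^2 .
\end{equation}
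This function is harmonic for $|r|<1$, and does not depend on the choice of $p$ in the layer.

\begin{lemma}\label{lem:site}
For a periodic stacking $X$, let $W(X)$ be the mean of $\|H_j\|^2$ over $j$. Then
\[
  \zeta(X)=\frac{a^6}{6(1-f)}\,W(X).
\]
\end{lemma}

\begin{proof}
We may take $\psi=-\frac{a^3}3\,G*(\mathbf 1_{B_a}/|B_a|)$. Since $2a\le1$, the mean value property shows that for $|r|<a$ the function $\psi(p+r)$ equals $-\frac{a^3}3H_j(r)$ plus a radial quadratic polynomial. Thus $T=-\frac{a^3}3\nabla^2H_j$ in the ball around $p$, and $\avg{\chi|T|^2}=fa^6W(X)/9$.
\end{proof}

We shall evaluate \eqref{eq:form} on the harmonic functions $e^{\xi\cdot r}$, where $\xi\in\mathbb C^3$ is \emph{null}, that is, $\xi\cdot\xi=0$. For any $v\in\mathbb C^3$, the mean of $e^{v\cdot r}$ over $B_a$ is $\Phi(a^2v\cdot v)$, where
\[
  \Phi(s)=\sum_{m\ge0}\frac{3s^m}{(2m+3)(2m+1)!},\qquad
  \Phi(-y^2)=\varphi(y):=\frac{3(\sin y-y\cos y)}{y^3}.
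\]
Consequently, for null vectors $\xi$ and $\xi'$,
\begin{equation}\label{eq:exp}
  [e^{\xi\cdot r},e^{\xi'\cdot r}]=(\xi\cdot\xi')^2\,\Phi(2a^2\xi\cdot\xi').
\end{equation}
If $u$ is harmonic and $u_{(l)}$ is its homogeneous Taylor component of degree $l$, then
\begin{equation}\label{eq:taylor}
  [u,e^{\xi\cdot r}]=\sum_{l\ge2}\frac{3l(l-1)a^{2l-4}}{(2l-1)!!}\,u_{(l)}(\xi).
\end{equation}
Indeed, for $u=(\xi'\cdot r)^l$ this follows by comparing homogeneous terms in \eqref{eq:exp}, and such powers span the harmonic polynomials of degree $l$.

\section{Reduction to a sum over layers}
\label{sec:layers}

The reciprocal lattice $2\pi\Lambda^*$ has six shortest nonzero vectors. They form a set $K_1$ and have length $g=4\pi/\sqrt3$. We use the notation
\begin{equation}\label{eq:constants}
  \eps:=e^{-gh}=0.0026748\ldots,\qquad \omega:=18g^4\eps^2=0.3568\ldots,\qquad \kappa:=ga .
\end{equation}
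From here to the end of Sec.~\ref{sec:comparison} we assume that $\frac12\le f\le\fm$. This gives $0.4386\le a\le\frac12$ and $3.18\le\kappa\le3.63$.

Expanding $G$ in a Fourier series in $x$, we find that it is the sum of a function of $z$, which is even and the same for all stackings, and of the layer potentials $V_j^{s_j}$, where
\begin{equation}\label{eq:V}
  V_j^n(x,z):=\sum_{k\in2\pi\Lambda^*\setminus\{0\}}\frac g{|k|}\,e^{-|k||z-jh|}\,e^{ik\cdot(x-nw)} .
\end{equation}
Normalize the stacking by $s_0=0$. Then
\begin{equation}\label{eq:H0}
  H_0=H^\circ+\sum_{j\ne0}V_j^{s_j},
\end{equation}
where $H^\circ$ does not depend on the stacking. Define $(Ru)(x,z)=u(-x,z)$ and $(Mu)(x,z)=u(x,-z)$. These commuting involutions preserve $[\cdot,\cdot]$ and fix $H^\circ$, and they satisfy $RV_j^n=V_j^{-n}$ and $MV_j^n=V_{-j}^n$. After a half-turn of the stacking, we may also assume that $s_1=1$.

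Our reference is the FCC stacking $s_j=j$. For it we put
\[
  U:=\sum_{j\ge1}V_j^j,\qquad O:=\tfrac12(U-RU),\qquad F:=H^\circ+U+RMU ,
\]
so that $F$ is the function \eqref{eq:H} of the FCC lattice. For a general stacking, put
\begin{equation}\label{eq:D}
  D:=\sum_{j\ge2}D_j,\qquad D_j:=V_j^{s_j}-V_j^j .
\end{equation}
The function $D_j$ is determined by $\eta_1,\dots,\eta_{j-1}$. In particular,
\[
  D_2=\eta_1P,\qquad P:=V_2^0-V_2^2 .
\]
Let $D'=\sum_{j\ge2}D_j'$ be formed in the same way from the labels $\eta_{-1},\eta_{-2},\dots$.

\begin{lemma}\label{lem:identity}
For every periodic stacking,
\begin{equation}\label{eq:identity}
  \|H_0\|^2=\|F\|^2+4\eta_0[O,MO]+2(\eta_1+\eta_{-1})[F,P]+\mathcal R(\eta),
\end{equation}
where
\begin{equation}\label{eq:remainder}
  \mathcal R(\eta):=2\sum_{j\ge3}[F,D_j+D_j']+4\eta_0[MO,D+D']+\|D\|^2+\|D'\|^2+2[D,R^{1-\eta_0}MD'].
\end{equation}
\end{lemma}

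\begin{proof}
If $\eta_0=0$, then $s_{-1}=-1$ and $H_0=F+D+RMD'$. Since $RMF=F$, expanding the square gives \eqref{eq:identity}.

If $\eta_0=1$, then $s_{-1}=1$ and $H_0=\widetilde F+D+MD'$, where $\widetilde F=H^\circ+U+MU=F+2MO$ is invariant under $M$. The $R$-odd part of $F$ is $O-MO$, and $MO$ is $R$-odd. Hence $[F,MO]=[O,MO]-\|O\|^2$, and so $\|\widetilde F\|^2=\|F\|^2+4[O,MO]$. Expanding the square again gives \eqref{eq:identity}.
\end{proof}

Since $3w\in\Lambda$, we have $k\cdot w\in\frac{2\pi}3\Z$. Only the frequencies in
\[
  K:=\{k\in2\pi\Lambda^*:\ k\cdot w\notin2\pi\Z\}
\]
occur in $O$ and in the differences $V_j^n-V_j^{n'}$. On $K$, the integer $m=|k|^2/g^2$ takes the values $1$, $4$, $7$ with multiplicities $6$, $6$, $12$. All its other values satisfy $m\ge13$ and have multiplicity at most $6m$.

\begin{lemma}\label{lem:tails}
We have
\begin{gather}
  \sum_{k\in K,\ |k|>2g}(|k|/g)^5e^{-h|k|}\le0.02\cdot6\eps,\label{eq:tail1}\\
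  \sum_{k\in K\setminus K_1}e^{-h|k|}\le0.0029\cdot6\eps,\qquad
  \sum_{k\in K\setminus K_1}\frac{|k|}g\,e^{|k|/2-2h|k|}\le0.021\cdot6\eps^2.\label{eq:tail2}
\end{gather}
\end{lemma}

\begin{proof}
Divide \eqref{eq:tail1} by $6\eps$. The shell $m=7$ contributes $2\cdot7^{5/2}\eps^{\sqrt7-1}<0.0152$. By comparison with an integral, the other shells contribute at most
\[
  \sum_{m\ge13}m^{7/2}\eps^{\sqrt m-1}
  \le13^{7/2}\eps^{\sqrt{13}-1}\Bigl(1+\frac{2\sqrt{13}}{gh-8/\sqrt{13}}\Bigr)<0.0047 .
\]
Divide the sums in \eqref{eq:tail2} by $6\eps$ and $6\eps^2$, respectively. The shell $m=4$ contributes $\eps$ and $2e^g\eps^2<0.0203$. By \eqref{eq:tail1}, the other shells contribute at most $0.02\cdot7^{-5/2}<0.0002$ and $0.02\cdot7^{-2}\eps^{-1}e^{-(h-1/2)\sqrt7g}<0.0004$.
\end{proof}

Put $\xi_k:=(ik,|k|)$, which is a null vector. The potentials of the layers above the origin are real functions on $B_a$ of the form $u=\sum_ku_ke^{\xi_k\cdot r}$. For such a function let $N(u):=\sum_k|k||u_k|$, and note that $N(Ru)=N(u)$. Any two such functions satisfy
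\begin{equation}\label{eq:opposite}
  |[u,Mv]|\le\frac2{a^2}N(u)N(v).
\end{equation}
To see this, put $b=|k||k'|+k\cdot k'\ge0$. By \eqref{eq:exp},
\begin{equation}\label{eq:oppexp}
  [e^{\xi_k\cdot r},Me^{\xi_{k'}\cdot r}]=b^2\varphi\bigl(a\sqrt{2b}\,\bigr).
\end{equation}
We have $y^2|\varphi(y)|\le4$, because $|\varphi|\le1$ everywhere and $y^2|\varphi(y)|\le3\sqrt{1+y^{-2}}$ for $y\ge2$. So \eqref{eq:oppexp} has modulus at most $2b/a^2$. On summation the terms $k\cdot k'$ cancel, since $|u_k|=|u_{-k}|$, and \eqref{eq:opposite} follows.

Finally, summing a geometric series in $j$, we find that the coefficients of $O$ are
\begin{equation}\label{eq:O}
  O_k=-i\,\frac g{|k|}\,\sin(k\cdot w)\,\frac{q_k}{1+q_k+q_k^2},\qquad q_k:=e^{-h|k|}.
\end{equation}
Let $O^{1}$ be the part of $O$ with $k\in K_1$. By \eqref{eq:tail2},
\begin{equation}\label{eq:NO}
  N(O^{1})\le3\sqrt3\,g\eps,\qquad N(O-O^{1})\le0.0029\cdot3\sqrt3\,g\eps,\qquad N(O)\le5.22\,g\eps .
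\end{equation}

\section{Analysis at the reference lattice}
\label{sec:reference}

Averaged over the layers, the terms of \eqref{eq:identity} that are displayed linearly in the labels add up to $\rho J$, where
\begin{equation}\label{eq:J}
  J:=4[O,MO]+4[F,P].
\end{equation}
In this section we show that $J$ is negative. We begin with the multipoles of $F$.

The function $F$ is invariant under the symmetry group of the cube, so $F_{(l)}=0$ for $l=2$ and for odd $l$. The third derivatives of the FCC potential $G$ are the absolutely convergent sums of those of $|r-p|^{-1}$, because the difference is periodic, harmonic and of mean zero. For null $\xi$, the component of degree $l$ of $|r-p|^{-1}$ takes the value $(2l-1)!!\,(\xi\cdot p)^l/(l!\,|p|^{2l+1})$ at $r=\xi$. Hence, for $l\ge4$,
\begin{equation}\label{eq:Y}
  Y_l(\xi):=\frac{l!}{(2l-1)!!}\,F_{(l)}(\xi)=\sum_{p\ne0}\frac{(\xi\cdot p)^l}{|p|^{2l+1}},
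\end{equation}
where $p$ runs over the FCC lattice. Formula \eqref{eq:taylor} becomes
\begin{equation}\label{eq:Fexp}
  [F,e^{\xi_k\cdot r}]=3|k|^2\sum_{l=4,6,8,\dots}\frac{(|k|a^2)^{l-2}}{(l-2)!}\,Y_l(\xi_k/|k|).
\end{equation}
The vector $k_0:=gw/|w|$ belongs to $K_1$, and $k_0\cdot w=4\pi/3$. Put
\[
  \hat\xi:=\xi_{k_0}/g,\qquad \nu:=1-e^{-2ik_0\cdot w}=\tfrac32+\tfrac{\sqrt3}2\,i .
\]

\begin{lemma}\label{lem:multipoles}
Let $l\ge4$ be even. Then $|Y_l(\xi_k/|k|)|\le20$ for all $k\ne0$, and $|Y_l(\xi_k/g)|\le5.4$ for $k\in K_1$. Moreover,
\begin{equation}\label{eq:Y46}
  \Re\bigl(\nu Y_4(\hat\xi)\bigr)\le2.004,\qquad \Re\bigl(\nu Y_6(\hat\xi)\bigr)\le-3.76 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: bounds in real space.} The FCC lattice has $12$, $6$ and $24$ vectors of length $1$, $\sqrt2$ and $\sqrt3$, and its other nonzero vectors have length at least $2$. For $m>3$ the function $|r|^{-m}$ is subharmonic away from the origin. Averaging it over disjoint balls of radius $\frac12$ gives
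\[
  \sum_{|p|\ge2}|p|^{-m}\le\frac6\pi\int_{|r|\ge3/2}|r|^{-m}\,dr=\frac{24}{m-3}\Bigl(\frac23\Bigr)^{m-3}.
\]
Thus $\sum_{p\ne0}|p|^{-5}<20$ and $\sum_{|p|>1}|p|^{-9}<0.79$. Since $|\xi_k\cdot p|\le|k||p|$, the first assertion follows from \eqref{eq:Y}.

The six vectors $\xi_k/g$ with $k\in K_1$ are obtained from $\hat\xi$ by rotations through $2\pi/3$ and by complex conjugation, so it is enough to consider $\hat\xi$. For $|p|=1$ we have $|\hat\xi\cdot p|^2=1-(p\cdot p_0)^2$, where $p_0$ is a shortest vector of $\Lambda$ orthogonal to $w$. This expression equals $1$ for two of the twelve vectors $p$, equals $\frac34$ for eight, and vanishes for the other two. Hence
\[
  |Y_l(\hat\xi)|\le2+8\,(3/4)^4+0.79<5.4\qquad(l\ge8).
\]

\emph{Step 2: the imaginary parts for $l=4,6$.} For even $l$, the $R$-odd part of $F_{(l)}$ is $2O_{(l)}$. The half-turn takes $\hat\xi$ to its complex conjugate, so $i\Im F_{(l)}(\hat\xi)=2O_{(l)}(\hat\xi)$. If $\theta_k$ is the angle between $k$ and $w$, then $\xi_k\cdot\hat\xi=|k|(1-\cos\theta_k)$. Therefore
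\[
  i\Im Y_l(\hat\xi)=\frac2{(2l-1)!!}\sum_{k\in K}O_k|k|^l(1-\cos\theta_k)^l .
\]
The coefficients $O_k$ are odd in $k$ and invariant under rotation through $2\pi/3$. So, for $l=4,6$, only the term $-2^{1-l}\binom{2l}{l-3}\cos3\theta$ in the Fourier series of $(1-\cos\theta)^l$ contributes. Inserting \eqref{eq:O}, we obtain
\begin{equation}\label{eq:mu}
  \mu_l:=-\Im Y_l(\hat\xi)=\frac{12\sqrt3\,\eps g^l\,l!}{(l-3)!\,(l+3)!}\,m_l,\qquad
  m_l:=\frac1{6\eps}\sum_{k\in K}c_k\Bigl(\frac{|k|}g\Bigr)^{l-1}\frac{q_k}{1+q_k+q_k^2},
\end{equation}
where $c_k=\cos(3\theta_k)\sin(k\cdot w)/\sin(k_0\cdot w)$. We have $|c_k|\le1$, with $c_k=1$ for $|k|=g$ and $c_k=-1$ for $|k|=2g$. By \eqref{eq:tail1},
\[
  0<m_4\le1+\frac{0.02}7,\qquad 0.8917\le\frac1{1+\eps+\eps^2}-32\eps-0.02\le m_6\le1.02 .
\]
The prefactors in \eqref{eq:mu} are $0.7335\ldots$ for $l=4$ and $2.6814\ldots$ for $l=6$. Thus
\begin{equation}\label{eq:mubounds}
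  0<\mu_4\le0.736,\qquad 2.39\le\mu_6\le2.74 .
\end{equation}

\emph{Step 3: the real parts for $l=4,6$.} Take coordinates along the cubic axes, in which the vertical direction is $(1,1,1)/\sqrt3$ and the neighbor $(w,h)$ is $(1,1,0)/\sqrt2$. Then $w/|w|=(1,1,-2)/\sqrt6$, and
\[
  \hat\xi=\frac1{\sqrt6}\bigl(\sqrt2+i,\ \sqrt2+i,\ \sqrt2-2i\bigr).
\]
The polynomial invariants of the cube are generated by $\xi\cdot\xi$, by $\xi_1^4+\xi_2^4+\xi_3^4$ and by $(\xi_1\xi_2\xi_3)^2$. On null vectors, therefore, $Y_4$ and $Y_6$ are real multiples of the last two. At $\hat\xi$ these invariants equal $(-42+24\sqrt2\,i)/36$ and $(46+20\sqrt2\,i)/216$. It follows that
\[
  Y_4(\hat\xi)=\Bigl(\frac{7\sqrt2}8-i\Bigr)\mu_4,\qquad
  Y_6(\hat\xi)=\Bigl(-\frac{23\sqrt2}{20}-i\Bigr)\mu_6 .
\]
Hence $\Re(\nu Y_4(\hat\xi))=(2.7221\ldots)\mu_4$ and $\Re(\nu Y_6(\hat\xi))=-(1.5734\ldots)\mu_6$. Together with \eqref{eq:mubounds}, these formulas give \eqref{eq:Y46} and the bound $|Y_l(\hat\xi)|\le5.4$ for $l=4,6$.
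\end{proof}

The next lemma measures the effect of shifting one distant layer.

\begin{lemma}\label{lem:shift}
Let $u=V_j^n-V_j^{n'}$ with $j\ge2$, and let $u^{1}$ be its part with $k\in K_1$. Then
\[
  N(u)\le10.43\,g\eps^j,\quad \|u\|\le124\,g^2\eps^j,\quad
  |[F,u]|\le363\,g^2\eps^j,\quad |[F,u-u^{1}]|\le0.35\,g^2\eps^j .
\]
\end{lemma}

\begin{proof}
The coefficients of $u$ vanish outside $K$, and satisfy $|u_k|\le\sqrt3\,(g/|k|)\,e^{-jh|k|}$. The first bound thus follows from \eqref{eq:tail2}.

Next, $\|e^{\xi_k\cdot r}\|=2|k|^2\Phi(4a^2|k|^2)^{1/2}$. This is at most $2|k|^2e^{|k|/2}$ in general. For $k\in K_1$ it is at most $11.8\,g^2$, because $\Phi(g^2)<34.8$. By \eqref{eq:tail2},
\[
  \|u\|\le6\sqrt3\,(11.8+2\cdot0.021)\,g^2\eps^j\le124\,g^2\eps^j .
\]
Finally, \eqref{eq:Fexp} and Lemma~\ref{lem:multipoles} give
\[
  |[F,u^{1}]|\le6\sqrt3\,\eps^j\cdot3g^2\cdot5.4\,\bigl(\cosh(g/4)-1\bigr)\le362\,g^2\eps^j .
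\]
For $k\in K\setminus K_1$ they give $|[F,e^{\xi_k\cdot r}]|\le60|k|^2e^{|k|/4}\le60e^{-g/2}|k|^2e^{|k|/2}$. Using \eqref{eq:tail2} once more, we get
$|[F,u-u^{1}]|\le60e^{-g/2}\cdot6\sqrt3\cdot0.021\,g^2\eps^j\le0.35\,g^2\eps^j$.
\end{proof}

\begin{proposition}\label{prop:J}
For $\frac12\le f\le\fm$ we have $J\le-0.07\,\omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: the two adjacent layers.} Let $k,k'\in K_1$ make an angle $\theta$. By \eqref{eq:O},
\[
  O_kO_{k'}=-\frac{3\eps^2\cos3\theta}{4(1+\eps+\eps^2)^2}.
\]
We apply \eqref{eq:oppexp} with $b=g^2(1+\cos\theta)$ and sum over the $36$ pairs. The result is
\begin{equation}\label{eq:B}
  \frac{4[O^{1},MO^{1}]}\omega=-\frac{\mathcal B(\kappa)}{(1+\eps+\eps^2)^2},\qquad
  \mathcal B(\kappa):=4\varphi(2\kappa)-\tfrac92\varphi(\sqrt3\kappa)+\tfrac12\varphi(\kappa).
\end{equation}
By \eqref{eq:opposite} and \eqref{eq:NO}, the other frequencies change the left-hand side by at most
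\[
  12\,(1.0029^2-1)/\kappa^2<0.007 .
\]

\emph{Step 2: the second layers.} Let $P^{1}$ be the part of $P$ with $k\in K_1$. Its coefficient at $k_0$ is $\eps^2\nu$. Put $t:=ga^2=\kappa^2/g\le g/4$. By symmetry and \eqref{eq:Fexp},
\[
  \frac{4[F,P^{1}]}\omega=\frac4{g^2}\sum_{l=4,6,8,\dots}\frac{t^{l-2}}{(l-2)!}\,\Re\bigl(\nu Y_l(\hat\xi)\bigr).
\]
By Lemma~\ref{lem:multipoles}, this is at most
\[
  \frac4{g^2}\Bigl(\frac{2.004\,t^2}2-\frac{3.76\,t^4}{24}+\frac{5.4\sqrt3\,t^6}{720\,(1-t^2/56)}\Bigr)
  \le\mathcal C(t):=0.0762\,t^2-0.0119\,t^4+0.00105\,t^6 .
\]
By Lemma~\ref{lem:shift}, the other frequencies contribute at most $4\cdot0.35/(18g^2)<0.002$.

\emph{Step 3: the sign.} The polynomial $\mathcal C$ is increasing for $t>0$, since its derivative with respect to $t^2$ has negative discriminant. Also $\varphi'(y)=-3j_2(y)/y$, where the spherical Bessel function $j_2$ has its first two positive zeros at $5.763\ldots$ and $9.095\ldots$. So $\varphi$ decreases up to the first of these points and increases between them. Each entry in the following table therefore comes from values at the endpoints of the interval.
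\[
\begin{array}{cccccc}
\toprule
\kappa & \varphi(2\kappa)\ge & \varphi(\sqrt3\kappa)\le & \varphi(\kappa)\ge & \mathcal B\ge & \mathcal C\le\\
\midrule
{[3.18,\,3.30]} & -0.07306 & -0.08319 & 0.25886 & 0.211 & 0.124\\
{[3.30,\,3.45]} & -0.06220 & -0.08432 & 0.21797 & 0.239 & 0.140\\
{[3.45,\,3.63]} & -0.04612 & -0.07583 & 0.17162 & 0.242 & 0.160\\
\bottomrule
\end{array}
\]
Since $(1+\eps+\eps^2)^{-2}\ge0.994$, Steps 1 and 2 give
\[
  J/\omega\le-0.994\,\mathcal B+\mathcal C+0.009 .
\]
In the three rows, the right-hand side is at most $-0.076$, $-0.088$ and $-0.071$.
\end{proof}

\section{The comparison of stackings}
\label{sec:comparison}

It remains to show that the remainder \eqref{eq:remainder} cannot offset $J$, whatever the sequence of labels.

\begin{lemma}\label{lem:lipschitz}
There are numbers $\gamma_i\ge0$ with $\sum_{i\in\Z}\gamma_i\le0.047\,\omega$ such that any two label sequences $\eta$ and $\tilde\eta$ satisfy
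\[
  |\mathcal R(\eta)-\mathcal R(\tilde\eta)|\le\sum_{i\in\Z}\gamma_i\,|\eta_i-\tilde\eta_i| .
\]
\end{lemma}

\begin{proof}
Call $\sum_i\gamma_i/\omega$ the \emph{cost} of an estimate of this form. Costs add, so we treat the terms of \eqref{eq:remainder} separately. Lemma~\ref{lem:shift} applies to $D_j$ and to $D_j-\widetilde D_j$. The latter vanishes unless the two sequences differ at one of the $j-1$ positions $1,\dots,j-1$. The same remarks apply to $D'_j$. We shall use the bound $2\eps+3\eps^2+4\eps^3+\cdots<0.00538$.

The cost of the first term of \eqref{eq:remainder} is at most
\[
  \frac{4\cdot363}{18g^2}\sum_{j\ge3}(j-1)\eps^{j-2}<0.0083 .
\]

For $u$ as in Lemma~\ref{lem:shift}, the estimates \eqref{eq:opposite} and \eqref{eq:NO} give
\[
  \frac{4|[MO,u]|}\omega\le\frac{8\cdot5.22\cdot10.43}{18\kappa^2}\,\eps^{j-1}\le2.4\,\eps^{j-1}.
\]
Since $\eta_0D_j$ depends on $j$ labels, the second term costs at most $2\cdot2.4\sum_{j\ge2}j\eps^{j-1}<0.026$.

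Both $\|D\|$ and $\|\widetilde D\|$ are at most $d:=124.4\,g^2\eps^2$. If $\eta_1\ne\tilde\eta_1$, we bound the difference of their squares by $d^2$. Otherwise we bound it by $2d\sum_{j\ge3}\|D_j-\widetilde D_j\|$, and only the positions $2,\dots,j-1$ matter for the $j$th summand. The third and fourth terms together thus cost at most
\[
  \frac2\omega\Bigl(d^2+2d\cdot124\,g^2\sum_{j\ge3}(j-2)\eps^j\Bigr)<0.0124 .
\]

For the last term, we have $N(D),N(D')\le10.46\,g\eps^2$. By \eqref{eq:opposite}, its modulus is at most $\beta\omega$, where
\[
  \beta:=\frac{4\cdot10.46^2\,\eps^2}{18\kappa^2}<2\times10^{-5}.
\]
Changing $\eta_0$ costs at most $2\beta$, and changing $D$ or $D'$ costs at most $1.01\beta$ each. This term therefore costs less than $0.0001$.

The four contributions add up to less than $0.047$.
\end{proof}

\begin{proposition}\label{prop:zeta}
Let $\frac12\le f\le\fm$, and let $X$ and $\widetilde X$ be periodic stackings of volume fraction $f$ whose labels satisfy $\eta_j\ge\tilde\eta_j$ for all $j$. Then
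\[
  \zeta(\widetilde X)-\zeta(X)\ \ge\ 10^{-5}\,(\rho-\tilde\rho).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:identity} at each layer of both stackings, and average over a common period. The mean of $|\eta_j-\tilde\eta_j|$ is $\rho-\tilde\rho$. By Proposition~\ref{prop:J} and Lemma~\ref{lem:lipschitz},
\[
  W(\widetilde X)-W(X)\ \ge\ (-J-0.047\,\omega)(\rho-\tilde\rho)\ \ge\ 0.023\,\omega\,(\rho-\tilde\rho)\ \ge\ 0.008\,(\rho-\tilde\rho).
\]
The claim follows from Lemma~\ref{lem:site}, because $a^6/(6(1-f))\ge0.0023$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:below}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
(i) The function $\lambda\mapsto\sigma(X)-\sigma(\XH)$ is holomorphic in the unit disk. By Lemma~\ref{lem:expansion}, its Taylor coefficients of orders $0$, $1$ and $2$ vanish. By Proposition~\ref{prop:zeta} and the bound $f(1-f)\ge0.19$, its third coefficient is
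\[
  \tfrac29f(1-f)\bigl(\zeta(X)-\zeta(\XH)\bigr)\ge4\times10^{-7}\,(1-\rho).
\]
By Lemma~\ref{lem:faults}, the function has modulus at most $C(1-\rho)$ for $|\lambda|\le\frac12$, where $C$ is an absolute constant. Cauchy's estimates bound the sum of the terms of order four and higher by $32C(1-\rho)|\lambda|^4$ for $|\lambda|\le\frac14$. The first inequality follows, with $c=2\times10^{-7}$ and an absolute constant $\lambda_0$. The second is proved in the same way, with $\rho$ in place of $1-\rho$.

(ii) By Lemma~\ref{lem:cubic}, there is a packing $Y$ with cubic symmetry such that $\zeta(Y)\le\zeta(\XH)+2\times10^{-6}$. Its effective tensor commutes with the symmetries of the cube, and so is scalar. By Proposition~\ref{prop:zeta},
\begin{equation}\label{eq:Ygap}
  \zeta(Y)\le\zeta(\XF)-8\times10^{-6}.
\end{equation}
The remainder in Lemma~\ref{lem:expansion} is uniform over all packings. The claim therefore follows after decreasing $\lambda_0$.

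(iii) Let $L_n$ be Bravais lattice packings of balls of radius $\frac12$ whose volume fractions tend to $\fm$. By Gauss's theorem, FCC is the unique densest lattice packing in $\R^3$ \cite{cs}. By Mahler's compactness theorem, along a subsequence the lattices of centers are thus $S_nL_\infty$, where $S_n\to I$ and $L_\infty$ is a rotated FCC lattice. Pull the functions $\chi_n$ and $T_n$ back to the torus $\R^3/L_\infty$ by $S_n$. The functions $\chi_n$ converge boundedly almost everywhere. The Fourier multipliers taking $\chi_n$ to $T_n$ are uniformly bounded and converge at each frequency, so $T_n$ converges in $L^2$. By \eqref{eq:zeta}, $\zeta(L_n)$ tends to the value of $\zeta(\XF)$ at close packing.

This applies in particular to the FCC packings themselves. Hence there is $f_0<\fm$ such that $|\zeta(L)-\zeta(\XF)|\le2\times10^{-6}$ for all Bravais lattice packings $L$ of volume fraction $f\ge f_0$. We conclude from \eqref{eq:Ygap} and Lemma~\ref{lem:expansion}, decreasing $\lambda_0$ once more.
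\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the equality case of the Kepler theorem: \emph{every periodic packing of volume fraction $\fm$ is similar to a stacking \eqref{eq:stacking} with $a=\frac12$.} Indeed, in such a packing the local density inequality of Hales and Ferguson must be an equality at every ball. This forces each ball to have twelve neighbors in the FCC or the HCP pattern \cite[Sec.~1]{hales05}, and a packing with this property consists of triangular layers \cite[Sec.~1.3]{hales12}.

A period of the packing with nonzero vertical component takes layers to layers, so the sequence $(s_j)$ is periodic. Theorem~\ref{thm:below}(i) now gives both inequalities. The left one is strict unless $\rho=1$, in which case the stacking is HCP. The right one is strict unless $\rho=0$, in which case it is FCC.
\end{proof}

\section{Further directions}
\label{sec:future}

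Several parts of the location problem remain open.

\paragraph{Stronger contrast.}
Our comparison rests on the third-order coefficient in \eqref{eq:expansion}. At larger contrast, multiple scattering within a layer changes the weights of the multipoles, and the near cancellation among them makes the outcome hard to predict. It would be interesting to know whether HCP still beats FCC for insulating spheres, the case that describes diffusion through a packed bed.

\paragraph{Lower volume fractions.}
The function in \eqref{eq:B} satisfies $\mathcal B(\kappa)=-\frac3{10}\kappa^2+O(\kappa^4)$, so it has the opposite sign for small spheres. The leading terms of $J$ suggest that FCC and HCP exchange places near $f=0.35$. We have not proved this. Whether FCC is optimal among all arrangements in the dilute limit is a separate question.

\paragraph{General packings.}
Below close packing the centers are free to leave the layers, and the axial ratio of HCP can relax. Theorem~\ref{thm:below} suggests that, for $f$ near $\fm$, the minimizer of $\zeta$ is HCP with a slightly adjusted axial ratio. A proof would require a stability estimate for $\zeta$ under arbitrary small displacements of the centers.

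\appendix
\renewcommand{\thetheorem}{\thesection\arabic{theorem}}
\setcounter{theorem}{0}

\section{Stacking faults and polycrystals}
\label{app:gluing}

Both arguments below cut off periodic correctors, in the manner customary in homogenization \cite{jko}.

\begin{lemma}\label{lem:faults}
There is an absolute constant $C$ such that, for $a\le\frac12$ and complex $\lambda$ with $|\lambda|\le\frac12$, every periodic stacking $X$ satisfies
\[
  |\sigma(X)-\sigma(\XH)|\le C(1-\rho),\qquad |\sigma(X)-\sigma(\XF)|\le C\rho .
\]
\end{lemma}

\begin{proof}
Let $X_0$ be $\XH$ or $\XF$. Call a layer of $X$ a \emph{fault} if its label differs from that of $X_0$, and let $\vartheta$ be the proportion of faults. We may assume that $\vartheta>0$. Since $a<h$, between the planes of two consecutive faults the function $\chi$ coincides with that of a translate of $X_0$, possibly rotated by a half-turn about the vertical axis. All these copies have the same effective tensor $A_0$. Indeed, by threefold symmetry $A_0$ does not couple horizontal and vertical directions, so it is unchanged by the half-turn.

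Fix a real unit vector $e$. For each copy, let $u$ be the corrector in \eqref{eq:cell} with mean zero, and write its flux as
\[
  (1+\lambda\chi)(e+\nabla u)=A_0e+\operatorname{curl}\Psi ,
\]
where $\Psi$ is periodic, divergence free and of mean zero. The $H^1$ norms of $u$ and $\Psi$ over a period cell of the copy are bounded by an absolute constant. Let $\tau(z)=\min\{1,\operatorname{dist}(z,\mathcal F)/h\}$, where $\mathcal F$ is the set of heights of the faults. Using the appropriate copy between each pair of consecutive faults, define
\[
  v:=\tau u,\qquad j:=A_0e+\operatorname{curl}(\tau\Psi),\qquad b:=(1+\lambda\chi)(e+\nabla v)-j .
\]
These functions are periodic, and $j$ is divergence free with mean $A_0e$. The field $b$ vanishes at distance greater than $h$ from the faults. Hence $\avg{|b|^2}$ and $\avg{|e+\nabla v|\,|b|}$ are at most $C\vartheta$.

Let $u_e$ be the corrector of $X$. Then $\operatorname{div}((1+\lambda\chi)\nabla(u_e-v))=-\operatorname{div}b$, which gives $\avg{|\nabla(u_e-v)|^2}\le4\avg{|b|^2}$. The flux of $X$ and the field $j$ are divergence free, so
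\begin{align*}
  e\cdot Ae&=\avg{(e+\nabla u_e)\cdot(1+\lambda\chi)(e+\nabla v)}\\
  &=e\cdot A_0e+\avg{(e+\nabla v)\cdot b}+\avg{\nabla(u_e-v)\cdot b}.
\end{align*}
The last two terms have modulus at most $C\vartheta$. Summing over an orthonormal basis proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cubic}
For $0<f<\fm$, there are periodic packings $Y_n$ of volume fraction $f$, invariant under the full symmetry group of the cube, such that $\zeta(Y_n)\to\zeta(\XH)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Consider the tetrahedron $\Omega_n=\{0<r_1<r_2<r_3<n\}$. It is a fundamental domain for the group generated by the reflections in its faces. This group consists of the symmetries of the cube composed with the translations in $2n\Z^3$.

Keep the centers of $\XH$ that lie in $\Omega_n$ at distance at least $1$ from its boundary, and extend this set by reflection. The resulting set has minimal distance at least $1$ and density $\sqrt2+O(1/n)$. Let $a<\frac12$ be the radius of the balls of $\XH$. Choose the radius $a_n=a+O(1/n)$ that makes the volume fraction exactly $f$. For large $n$ we have $a_n<\frac12$, and we obtain a packing $Y_n$ with indicator function $\chi_n$.

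Let $\psi$ and $\psi_n$ be the potentials of $\XH$ and $Y_n$ defined in Sec.~\ref{sec:setup}. Choose a cutoff $\tau_n$ on $\Omega_n$ that vanishes near the boundary, equals $1$ at distance greater than $2$ from it, and has first and second derivatives bounded independently of $n$. Extend $\tilde\psi_n=\tau_n\psi$ by even reflection. The boundary layer, and the shells between the radii $a$ and $a_n$, occupy a fraction $O(1/n)$ of the volume. By Parseval's identity,
\[
  \avg{|\nabla^2\tilde\psi_n-\nabla^2\psi_n|^2}=\avg{|\Delta\tilde\psi_n-(\chi_n-f)|^2}=O(1/n).
\]
We may therefore replace $\psi_n$ by $\tilde\psi_n$ when computing the limit of $\zeta(Y_n)$ from \eqref{eq:zeta}. The boundary layer then contributes $O(1/n)$. The rest is the contribution of $|T|^2$, for the potential of $\XH$, over the balls of radius $a_n$ around its centers. Since $|T|^2$ is periodic and locally integrable, and $a_n\to a$, the limit is $\zeta(\XH)$.
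\end{proof}

\end{document}
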